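\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathrm{CA}}
\newcommand{\qml}{\mathrm{QML}}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\si}{\sigma}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Diameters and parameter laminations]
{Diameters and the generation of parameter laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blokh, Oversteegen and Timorin proved that suitable pullbacks of quadratic
minors are again minors, and that such pullbacks of the edges of the main
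cardioid generate the non-renormalizable part of the Quadratic Minor
Lamination. We give short proofs of both theorems by keeping track of the
diameters that an orbit of chords does not cross. The proofs require no
classification of dynamical gaps, or of the laminations with a given minor.
\end{abstract}

\maketitle

\section*{Introduction}

The Mandelbrot set $\M_2$ consists of the parameters $c$ for which $z^2+c$ has
a connected Julia set. Thurston \cite{thu85} modeled these Julia sets, and
$\M_2$ itself, by families of chords of the unit disk. The models of Julia sets
are invariant under angle doubling and can be built by pulling chords back. The
model of $\M_2$ is not invariant. Nevertheless, Blokh, Oversteegen and Timorin
\cite{bot19} showed that it too is generated by pullbacks. This note contains
short proofs of their two theorems.

Identify the unit circle $\uc$ with $\mathbb R/\mathbb Z$ and set $\si(t)=2t$.
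Points of $\uc$ count as \emph{degenerate} chords, and $\si$ acts on chords
through their endpoints. The \emph{images} of a chord $\ell$ are the chords
$\si^k(\ell)$ with $k\ge 0$. A \emph{pullback} of $\ell$ is a chord that $\si$
takes to $\ell$, and the \emph{sibling} $-\ell$ is obtained from $\ell$ by a
half-turn. Two distinct chords \emph{cross} if they meet in the open disk.

A \emph{quadratic lamination} is a closed family of pairwise non-crossing
chords, called \emph{leaves}, that contains all points of $\uc$ and, together
with any leaf $\ell$, contains $\si(\ell)$, $-\ell$, and some pullback of
$\ell$ (see \cite{bmov13}). It is \emph{non-empty} if it has a non-degenerate
leaf. Its \emph{gaps} are the closures of the components into which the leaves
divide the open disk. The \emph{edges} (boundary chords) of a gap are leaves.

If a chord $\ell$ is not a diameter, let $H(\ell)$ be the shorter open arc
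between its endpoints and let $|\ell|$ be the length of this arc. Diameters
have length $\frac12$. We write $\ell'<\ell$ if the endpoints of $\ell'$ lie in
$H(\ell)$, and $\ell'\le\ell$ if they lie in $\ol{H(\ell)}$. A longest leaf $M$
of a quadratic lamination is a \emph{major}, and $\si(M)$ is the \emph{minor}.
The set of all minors is the \emph{quadratic minor lamination} $\qml$.

\subsection*{Pulling back a minor}
Let $m$ be a non-degenerate minor, and let $a\in H(m)$ be eventually mapped to
an endpoint of $m$. The following recipe is given in \cite{bot19}. Take the
least $l$ such that $\si^l(a)$ is an endpoint of some minor $m'$ with
$a<m'\le m$. In a lamination with minor $m'$, pull $m'$ back $l$ times along
the orbit of $a$, using a major as the first pullback. The result is a leaf
$m_a$ with endpoint $a$.

\begin{thmA}[\cite{bot19}]
Let $m$ be a non-degenerate minor, and let $a\in H(m)$ be eventually mapped to
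an endpoint of $m$. Then every chord $m_a$ given by the recipe is a minor.
Also, some minor with endpoint $a$ is eventually mapped onto $m$.
\end{thmA}

By an \emph{offspring} of $m$ we mean any minor $\ell<m$ that is eventually
mapped onto $m$. In \cite{bot19} the word is first attached to the chords
$m_a$. The description just given is stated in Section~2 of that paper and is
the one used there in the proof of Theorem B. (Read literally, the recipe skips
some of these minors, such as $\ol{\frac9{56}\frac{11}{56}}$ for
$m=\ol{\frac17\frac27}$.)

\subsection*{The non-renormalizable part of $\qml$}
The \emph{central set} $C(\lam)$ of a non-empty quadratic lamination $\lam$ is
the leaf through the center of the disk if there is one, and the gap containing
the center otherwise. The \emph{postcritical set} $V(\lam)$ is the convex hull
of $\si(C(\lam)\cap\uc)$. If $V(\lam)$ is a chord, it counts as its own edge.

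As in \cite[Section 4]{bot19}, we call $\lam$ \emph{almost non-renormalizable}
if it contains no other non-empty quadratic lamination, and we let $\qml^{nr}$
consist of the points of $\uc$ and the edges of the postcritical sets of all
such laminations. Corollary \ref{c:ren} explains the name. The gap of $\qml$
that contains the center is the \emph{combinatorial main cardioid} $\ca^c$.

\begin{thmB}[\cite{bot19}]
The leaves of $\qml^{nr}$ are precisely the edges of $\ca^c$, the offsprings of
these edges, and the limits of these offsprings.
\end{thmB}

The edges of $\ca^c$ are the starting point of the construction in
\cite{bot19}. We list them separately because they are not offsprings. A
parallel description of $\M_2$ by means of Yoccoz puzzles is due to Petersen
and Roesch \cite{pr08}.

\subsection*{The method and earlier work}
In \cite{bot19}, Theorem A is proved by descending through a chain of minors,
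with a new lamination at each step. Theorem B then rests on a study of how
tuning behaves along such chains. That study uses the classification of
laminations with a given minor, and it treats finite, caterpillar, Siegel and
Fatou gaps separately.

We replace these two parts by two observations. First, pulling $m$ back so as
to avoid the single diameter $\si^{-1}(a)$ gives a minor at once (Lemma
\ref{l:pull}). Second, an offspring of an edge of $\ca^c$ that cut through some
$V(\lam)$ would be forced to be a leaf of $\lam$, which is absurd (Lemma
\ref{l:nocut}). The only result quoted in the proofs of Theorems A and B is the
classical description of the edges of $\ca^c$.

The other ingredients are known, and we prove them in the form needed. Lemma
\ref{l:test} is the version of Thurston's test for minors due to Bandt and
Keller \cite{bk93}; see \cite[Section 2]{kel99}. Lemma \ref{l:behind} and
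pullbacks that avoid a diameter go back to \cite{thu85}. Lemmas \ref{l:shadow}
and \ref{l:force} are variants of the two parts of \cite[Lemma II.6.10a]{thu85};
see also \cite[Section 3]{kel99}. Minimal sublaminations are used in
\cite{bot17,bot19,botw}. The implication $(3)\Rightarrow(1)$ of Theorem
\ref{t:equiv} follows the idea of \cite{bot19}.

\section{Minors and diameters}

From now on, ``lamination'' means ``quadratic lamination''.

\subsection{Notation and first observations}
The \emph{sides} of a non-degenerate chord are the two open arcs between its
endpoints. For $\theta\in\uc$, let $D_\theta$ be the diameter with endpoints
$\si^{-1}(\theta)$. For a lamination $\lam$, set
\[
\Theta(\lam)=\{\theta\in\uc:\ \text{no leaf of $\lam$ crosses } D_\theta\}.
\]
If $\ell$ is neither a point nor a diameter, set $F(\ell)=\si(H(\ell))$. This
is a side of $\si(\ell)$, of length $2|\ell|$. We use the following two facts
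throughout.

\begin{enumerate}
\item[(a)] Such a chord $\ell$ crosses $D_\theta$ if and only if
$\theta\in F(\ell)$.
\item[(b)] A non-degenerate chord $\lambda$ has four pullbacks. They form two
pairs of siblings, and $F$ takes these pairs to the two sides of $\lambda$.
Suppose that $\theta$ is not an endpoint of $\lambda$. By (a), exactly one pair
does not cross $D_\theta$. Every preimage of an endpoint of $\lambda$ lies on
exactly one chord of this pair. If $\lambda\in\lam$ and
$\theta\in\Theta(\lam)$, then this pair belongs to $\lam$, since one of the two
pairs does.
\end{enumerate}

We have $|\si(\ell)|=\min(2|\ell|,1-2|\ell|)$ for every chord $\ell$. Hence a
major $M$ and the minor $m$ of a non-empty lamination $\lam$ satisfy
$|M|\ge\frac13$ and $|m|=1-2|M|$. If $m$ is non-degenerate, it follows that
\begin{equation}\label{e:major}
F(M)=\uc\sm\ol{H(m)},\qquad\text{and so}\qquad \Theta(\lam)\subset\ol{H(m)}.
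\end{equation}

\subsection{A test for minors}

\begin{lemma}\label{l:test}
A non-degenerate chord $m=xy$ is a minor if and only if no two of its images
cross and none of its images crosses $D_x$ or $D_y$. Moreover,
$x,y\in\Theta(\lam)$ for every lamination $\lam$ with minor $m$.
\end{lemma}

\begin{proof}
The diameters $D_x$ and $D_y$ divide $\uc$ into four closed arcs, spanned by
the four pullbacks of $m$. A chord crosses neither diameter exactly when both
its endpoints lie on one of these arcs.

Let $\lam$ have minor $m$. Its majors $\pm M$ span two opposite arcs. Any chord
other than $\pm M$ that joins the two remaining arcs is longer than $M$. A leaf
neither crosses $\pm M$ nor is longer than $M$, so its endpoints lie on one
arc. Thus $x,y\in\Theta(\lam)$, and the conditions are necessary.

Conversely, assume the conditions. No image of $m$ is a diameter, so none is
degenerate. Let $\mathcal A$ be the family of chords that are eventually mapped
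onto an image of $m$ and have no image crossing $D_x$ or $D_y$. If two chords
of $\mathcal A$ cross, then they lie on the same arc. On that arc $\si$ is
injective and preserves order, so their $\si$-images cross. Iterating, we get
two crossing images of $m$, which is impossible.

The family $\mathcal A$ is invariant under $\si$ and under taking siblings. A
chord $\lambda\in\mathcal A$ does not cross $m$, so one of its sides contains
neither $x$ nor $y$. The pullbacks of $\lambda$ corresponding to this side
belong to $\mathcal A$. By continuity and compactness, the closure of
$\mathcal A$, with all points of $\uc$ added, is a lamination. It contains the
four pullbacks of $m$, and no leaf is longer than the longest of them. Hence
its minor is $m$.
\end{proof}

Crossing is an open condition. Therefore Lemma \ref{l:test} shows that a
non-degenerate limit of minors is a minor.

\begin{lemma}\label{l:behind}
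If $m$ is a non-degenerate minor and $\theta\in H(m)$, then no image of $m$
ends at $\theta$ or crosses $D_\theta$.
\end{lemma}

\begin{proof}
A leaf $\ell$ of a lamination with minor $m$ is not longer than a major, so
$|\si(\ell)|\ge\min(2|\ell|,|m|)$. Thus no image $\delta$ of $m$ is shorter
than $m$. If $\delta$ ended at $\theta$, it would be shorter, because it does
not cross $m$. If $\delta$ crossed $D_\theta$, then $F(\delta)$ would contain
$\theta$ but no endpoint of $m$. Then $F(\delta)\subset H(m)$, and again
$\delta$ would be shorter.
\end{proof}

\begin{lemma}\label{l:shadow}
Let $e$ be a non-degenerate leaf of $\lam$ with endpoints in $\Theta(\lam)$.
For a non-degenerate leaf $\gamma\ne e$, let $I(\gamma)$ be the unique side of
$\gamma$ that contains no endpoint of $e$. If $\gamma$ is not a minor, then
$F(\delta)\supsetneq I(\gamma)$ for some image $\delta$ of $\gamma$.
\end{lemma}

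\begin{proof}
By Lemma \ref{l:test} and (a), there is an image $\delta$ of $\gamma$ such that
$F(\delta)$ contains an endpoint of $\gamma$. Since $\si(\delta)$ does not
cross $\gamma$, the other endpoint lies in $\ol{F(\delta)}$. So $F(\delta)$
strictly contains a side of $\gamma$. This side is $I(\gamma)$, because
$F(\delta)$ is disjoint from $\Theta(\lam)$.
\end{proof}

\section{Pullbacks avoiding a diameter: proof of Theorem A}

\begin{lemma}\label{l:pull}
Let $m$ be a non-degenerate minor, and let $a\in H(m)$ be mapped to an endpoint
of $m$ for the first time by $\si^n$. There is a unique chord $\ell$ with
endpoint $a$ such that $\si^n(\ell)=m$ and no image of $\ell$ crosses $D_a$.
This chord is a minor, and $\ell\le m$.
\end{lemma}

\begin{proof}
By the choice of $n$, a chord that is mapped onto $m$ in fewer than $n$ steps
does not end at $a$. So, by (b), there is a unique way to pull $m$ back along
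$\si^{n-1}(a),\dots,\si(a),a$ without crossing $D_a$. Call the result
$\ell=ab$, and set $\ell_i=\si^i(\ell)$. By the construction and Lemma
\ref{l:behind}, no $\ell_i$ crosses $D_a$, and no $\ell_i$ with $i\ge1$ ends at
$a$.

Consequently, each $\ell_i$ has both endpoints in one of the two open
half-circles bounded by $D_a$. On each of them $\si$ is injective and preserves
order. If $\ell_i$ crossed $\ell_j$, then $\ell_{i+n}$ would cross
$\ell_{j+n}$, but these are images of $m$. So no two images of $\ell$ cross. In
particular, $\ell\le m$.

If $\ell_i$ crossed $D_b$, then $b\in F(\ell_i)$ while
$a\notin\ol{F(\ell_i)}$, so $\ell_{i+1}$ would cross $\ell$. Hence $\ell$ is a
minor by Lemma \ref{l:test}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The second claim is contained in Lemma \ref{l:pull}. For the first, let $l$ and
$m'$ be as in the recipe, and set $\lambda_i=\si^i(m_a)$. By Lemma \ref{l:pull}
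applied to $m'$, it is enough to show that no $\lambda_i$ crosses $D_a$. This
holds for $i\ge l$ by Lemma \ref{l:behind}, and for $i=l-1$ by \eqref{e:major}.

Suppose that $\lambda_{j-1}$ crosses $D_a$, with $j$ as large as possible. Then
$0<j<l$. The arc $F(\lambda_{j-1})$ contains $a$ and, by Lemma \ref{l:test}, no
endpoint of $m'$. So it lies in $H(m')$ and equals $H(\lambda_j)$. Thus
$a<\lambda_j\le m$, and the choice of $l$ shows that $\lambda_j$ is not a
minor. Lemma \ref{l:shadow} with $e=m'$ now gives $i\ge j$ such that
$F(\lambda_i)\supset H(\lambda_j)\ni a$. This contradicts the choice of $j$.
\end{proof}

\section{The main cardioid and postcritical sets}

\subsection{Edges of the main cardioid}
We recall the classical description of $\ca^c$ (see \cite[Section II.6]{thu85},
and \cite{bs94} for the rotation orbits). The arcs $H(m_0)$, where $m_0$ runs
over the non-degenerate edges of $\ca^c$, are pairwise disjoint, and their
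union is dense in $\uc$. Every non-degenerate minor $m$ satisfies $m\le m_0$
for one of these edges. Each $m_0$ is a minor, and its endpoints belong to one
periodic orbit $A$, of period $q\ge2$, on which $\si$ preserves the cyclic
order. The components of $\uc\sm A$ are arcs $I_1=H(m_0),I_2,\dots,I_q$, where
$I_j$ has length $2^{j-1}/(2^q-1)$. The map $\si$ takes $I_j$ homeomorphically
onto $I_{j+1}$ for $j<q$, and takes the initial and terminal points of $I_q$ to
those of $I_1$.

In the next two lemmas $m_0$ is an edge of $\ca^c$.

\begin{lemma}\label{l:force}
If $\lam$ has a non-degenerate minor $m\le m_0$, then $m_0\in\lam$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the longest leaf with $m\le\gamma\le m_0$, and suppose that
$\gamma\ne m_0$. The arc $H(\gamma)$ is obtained by cutting pieces of lengths
$u,v\ge0$ off the two ends of $I_1$, where $u+v>0$. Cut pieces of lengths
$2^{j-q-1}u$ and $2^{j-q-1}v$ off the corresponding ends of $I_j$, and let
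$\gamma_j$ be the chord spanning the rest. Then
\[
\si(\gamma_q)=\gamma,\quad F(\gamma_q)=\uc\sm\ol{H(\gamma)};\qquad
\si(\gamma_j)=\gamma_{j+1},\quad F(\gamma_j)\subset I_{j+1}\quad (j<q).
\]
If $\gamma=m$, then $\gamma_q$ is a major. Otherwise some endpoint of $m$ lies
in $H(\gamma)$, and (b), applied with this endpoint, gives $\gamma_q\in\lam$.
Next apply (b) with an endpoint of $m$ that lies in $I_1$. We find successively
that $\gamma_{q-1},\dots,\gamma_1\in\lam$. But $m\le\gamma_1\le m_0$, and
$\gamma_1$ is longer than $\gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{l:strict}
A minor $\ell\le m_0$ that is eventually mapped onto $m_0$ is either $m_0$ or
an offspring of $m_0$.
\end{lemma}

\begin{proof}
If $\ell$ is not an offspring, then it has an endpoint $x\in A$. Choose a
multiple $N$ of $q$ such that $\ell'=\si^N(\ell)$ has both endpoints in $A$.
Then $\ell$ and $\ell'$ both end at $x$, and $\si^N(\ell)=\si^N(\ell')$. Apply
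Lemma \ref{l:behind} to $\ell$ and any $\theta\in H(\ell)$. The uniqueness in
(b), used $N$ times along the orbit of $x$, gives $\ell=\ell'$. Hence
$\ell=m_0$.
\end{proof}

\subsection{Cutting a postcritical set}
Let $\lam$ be non-empty. If a diameter $D_\theta$ is a leaf, then
$V(\lam)=\Theta(\lam)=\{\theta\}$. Otherwise $C(\lam)$ is a centrally symmetric
gap, and a diameter crosses no leaf exactly when it lies in $C(\lam)$. Thus
$C(\lam)\cap\uc=\si^{-1}(\Theta(\lam))$. It follows that $V(\lam)$ is the
convex hull of $\Theta(\lam)$. Its edges are the $\si$-images of edges of
$C(\lam)$, so they are leaves of $\lam$.

Say that a chord \emph{cuts} $V(\lam)$ if both its sides meet $\Theta(\lam)$.
This is an open condition on the chord. No leaf of $\lam$ cuts $V(\lam)$.
Indeed, if $V(\lam)$ is not a point, then every non-degenerate leaf has a side
$F(\delta)$ with $\delta\in\lam$, and this side misses $\Theta(\lam)$.

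\begin{lemma}\label{l:nocut}
Let $e$ be an edge $m_0$ of $\ca^c$ or an offspring of $m_0$. Then $e$ does not
cut $V(\lam)$ for any non-empty lamination $\lam$.
\end{lemma}

\begin{proof}
Suppose that it does. Then the minor $m$ of $\lam$ is non-degenerate, and there
is a point $\theta\in\Theta(\lam)\cap H(e)$. By \eqref{e:major}, this point
lies in $\ol{H(m)}\cap H(m_0)$. The description of $\ca^c$ gives $m\le m_0$,
and so $m_0\in\lam$ by Lemma \ref{l:force}. By Lemma \ref{l:behind}, no image
of $e$ ends at $\theta$ or crosses $D_\theta$. Going backwards along the orbit
from $m_0$ to $e$ and applying (b) at each step, we obtain $e\in\lam$. But
leaves of $\lam$ do not cut $V(\lam)$.
\end{proof}

\section{Minimal laminations: proof of Theorem B}

We treat non-degenerate leaves first.

\begin{theorem}\label{t:equiv}
For a non-degenerate chord $e$, the following are equivalent:
\begin{enumerate}
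\item $e$ is an edge of $\ca^c$, an offspring of such an edge, or a limit of
such offsprings;
\item $e$ is a minor that cuts the postcritical set of no non-empty lamination;
\item $e\in\qml^{nr}$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. This follows from Lemma \ref{l:nocut}, since property (2)
passes to non-degenerate limits.

$(2)\Rightarrow(3)$. The intersection of a chain of non-empty laminations is a
lamination, because a chord has finitely many pullbacks. It is non-empty by
compactness, because each member has a leaf of length at least $\frac13$. By
Zorn's lemma, a lamination $\lam'$ with minor $e$ contains an almost
non-renormalizable lamination $\lam$. The endpoints of $e$ lie in
$\Theta(\lam')\subset\Theta(\lam)$. As $e$ does not cut $V(\lam)$, it is an
edge of $V(\lam)$.

$(3)\Rightarrow(1)$. Let $e$ be an edge of $V(\lam)$, where $\lam$ is almost
non-renormalizable. Then $e$ is a leaf with endpoints in $\Theta(\lam)$, so it
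is a minor by Lemma \ref{l:test}. The minor of $\lam$ is non-degenerate. By
\eqref{e:major} and Lemma \ref{l:force}, there is an edge $m_0$ of $\ca^c$ with
$e\le m_0$ and $m_0\in\lam$.

Let $\Gamma$ be the set of leaves of $\lam$ that are eventually mapped onto
$m_0$. Since $m_0$ is periodic, $\si(\Gamma)\subset\Gamma$. So the closure of
$\Gamma$, with the points of $\uc$ added, is a non-empty lamination, and it
must equal $\lam$. If $e\in\Gamma$, then (1) holds by Lemma \ref{l:strict}.
Otherwise choose $\gamma_k\in\Gamma$ converging to $e$.

We use the notation of Lemma \ref{l:shadow}. Note that
$F(\delta)=I(\si(\delta))$ for all $\delta\in\Gamma$. Among the finitely many
images $\gamma$ of $\gamma_k$ with $I(\gamma)\supset I(\gamma_k)$, let
$\gamma'_k$ be one with the longest arc $I(\gamma)$. By Lemma \ref{l:shadow},
$\gamma'_k$ is a minor. The arc $I(\gamma'_k)$ contains $I(\gamma_k)$ and is
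contained in a side of $e$. Thus $\gamma'_k$ lies between $\gamma_k$ and $e$,
and $\gamma'_k\to e$. For large $k$, the leaf $\gamma'_k$ has an endpoint in
$H(m_0)$, as $e$ does. It does not cross $m_0$, so it is an offspring of $m_0$
by Lemma \ref{l:strict}.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{t:equiv}, it remains to show that every point $t\in\uc$ is a
limit of offsprings of edges of $\ca^c$. By density, we may assume that $t$ is
a dyadic rational in $H(m_0)$ for some edge $m_0$. The iterated preimages of an
endpoint of $m_0$ are dense in $\uc$. By Lemmas \ref{l:pull} and
\ref{l:strict}, those in $H(m_0)$ are endpoints of offsprings of $m_0$. So some
sequence of offsprings converges to a chord $e$ with endpoint $t$.

Suppose that $e$ is non-degenerate. Then it is a minor. Take $\theta\in H(e)$
and an image $\delta$ of $e$ that ends at $0$. We have
$H(\delta)\subset F(\delta)$, and $\theta\notin F(\delta)$ by Lemma
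\ref{l:behind}. The same holds for $\si(\delta)$. Hence $F(\delta)$ and
$H(\si(\delta))$ both equal the side of $\si(\delta)$ that misses $\theta$;
this side is unique because $\si(\delta)$ does not end at $\theta$. So
$|\si(\delta)|=2|\delta|$, and the lengths of further images keep doubling
forever. This is impossible, and therefore $e=\{t\}$.
\end{proof}

We close with a corollary that relates Theorem B to renormalization. Call a
lamination \emph{renormalizable} if it contains a lamination whose minor is
periodic and non-degenerate. Here, and only here, we quote Thurston's theorem
on gaps \cite[Sections II.5--II.6]{thu85}, which applies to our laminations by
\cite{bmov13}. It says that if no leaf is a diameter, then every gap either is
eventually mapped onto the central gap, or is eventually mapped, bijectively on
vertices and preserving their cyclic order, onto a finite periodic gap whose
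vertices are rotated transitively by the first return map.

\begin{cor}\label{c:ren}
Let $\lam'$ be a lamination whose minor $e$ is not in $\qml^{nr}$. Then $\lam'$
contains an almost non-renormalizable lamination $\lam$ with a periodic
non-degenerate minor such that $e$ is a diagonal of $V(\lam)$. Thus the minor
of any non-renormalizable lamination is an offspring of an edge of $\ca^c$ or a
limit of such offsprings.
\end{cor}

\begin{proof}
Choose $\lam\subset\lam'$ as in the proof of $(2)\Rightarrow(3)$. The chord $e$
is not an edge of $V=V(\lam)$. So $V$ is a gap of $\lam$ with diagonal $e$, and
the minor $m$ of $\lam$ is non-degenerate. The second alternative of Thurston's
theorem would make two images of $e$ cross. Hence some iterate $\si^p$ with
$p>0$ maps $V\cap\uc$ to itself. Then $\si^p(m)\le m$ by \eqref{e:major}. The
chord $\si^p(m)$ is non-degenerate, and it has no endpoint in $H(m)$ by Lemma
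\ref{l:behind}. So $\si^p(m)=m$. The last claim follows from Theorem B, since
the edges of $\ca^c$ are periodic.
\end{proof}

\end{document}
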